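\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PShv}{PShv}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Postnikov completeness for replete topoi via diagonals}
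\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N60, 18F10}

\begin{abstract}
We give a short proof of the theorem of Mondal and Reinecke that hypercomplete sheaves of spaces on a replete topos form a Postnikov complete $\infty$-topos. The proof is one induction on connectivity, and it uses neither Milnor sequences nor countable products. The same induction characterizes Postnikov completeness among all hypercomplete $\infty$-topoi.
\end{abstract}

\maketitle

\section{Introduction}

Replete topoi were singled out by Bhatt--Scholze \cite[\S~3]{BS}, in their work on the pro-\'etale topology, as a setting in which sequential limits of sheaves behave like sequential limits of sets. Below, a \emph{tower} is a diagram $\dotsb \to X_2 \to X_1 \to X_0$ indexed by $\NN^\op$.

\begin{definition}[{\cite[Def.~3.1.1]{BS}}]
A $1$-topos $\cX$ is \emph{replete} if, whenever the transition maps of a tower $(U_i)$ in $\cX$ are surjective, so are all projections $\lim_i U_i \to U_j$.
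\end{definition}

Write $\Shv_\infty(\cX)^\wedge$ for the hypercompletion of the $\infty$-topos of sheaves of spaces on $\cX$. Bhatt and Scholze proved that the derived category of a replete topos is left complete \cite[Prop.~3.3.3]{BS}, and that Postnikov towers converge in $\Shv_\infty(\cX)^\wedge$ if $\cX$ is locally weakly contractible \cite[Prop.~3.2.3]{BS}. They asked whether repleteness suffices for the latter conclusion \cite[Qn.~3.1.12]{BS}. Mondal and Reinecke showed that it does, and the purpose of this note is to give a simpler proof of their result.

\begin{maintheorem}[{\cite[Thm.~A]{MR}}]\label{main}
For every replete $1$-topos $\cX$, the $\infty$-topos $\Shv_\infty(\cX)^\wedge$ is Postnikov complete.
\end{maintheorem}

\begin{remark}
As in \cite{MR}, the conclusion has two parts (see Lemma~\ref{lurie}): every object is the limit of its truncations, and every Postnikov pretower consists of the truncations of its limit.
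\end{remark}

The proof rests on one observation. If $X = \lim_i X_i$, then the diagonal of $X \to X_0$ is itself the projection from the limit of a tower, namely
\[ \dotsb \longrightarrow X \times_{X_2} X \longrightarrow X \times_{X_1} X \longrightarrow X \times_{X_0} X. \]
The transition maps of this tower are base changes of the diagonals of the maps $X_{i+1} \to X_i$. Since connectivity is detected by surjectivity of iterated diagonals, a statement about towers of surjections thus implies the same statement for towers of $n$-connective maps (Proposition~\ref{key}). Theorem~\ref{main} follows by applying this to the tails of a Postnikov pretower.

The earlier proofs take a longer route. In \cite{MR}, sheafification is shown to commute with $\lim$ and $\lim^1$ on a class of ``multiplicative'' presheaves, which yields Milnor sequences for homotopy sheaves. Anel and Barton \cite{AB} gave a second proof. They pass from repleteness to the statement that countable products preserve surjections, transfer this statement to the $\infty$-topos, and deduce that countable products preserve connectivity. They then return from products to sequential limits, at the cost of one degree of connectivity, and show that this loss does not affect Postnikov towers \cite[Thms.~1.1, 1.2 and \S~3]{AB}. Clausen's treatment of hypercomplete replete $\infty$-topoi \cite[Lem.~4.10]{Cla} also goes through countable products and the Milnor square, which expresses a sequential limit in terms of them. Our argument stays with towers throughout. The passage to products, the passage back and the loss of connectivity all disappear, and no homotopy sheaf or $\lim^1$ has to be computed.

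\begin{remark}
Several ideas below are borrowed. Choosing covers recursively and passing to their limit is the usual way to apply repleteness; see \cite[\S~3.1]{BS} and \cite[\S~2]{MR}. Covers by discrete objects are used to pass from a topos to its $\infty$-topos in \cite[\S~2.1]{AB}. Induction on diagonals is a standard way to estimate the effect of a left exact functor on connectivity; see \cite[Lem.~7.2.1.7]{HTT} and \cite[Lem.~2.2]{AB}. The final appeal to hypercompleteness follows \cite[\S~3.1]{MR}. We claim no priority for the statement of Proposition~\ref{key}, which is close to the Milnor sequences of \cite{MR}, to the dependent choice axioms of \cite{AB} and to \cite[Lem.~4.10]{Cla}. Our contribution is the direct route to Theorem~\ref{main}. The longer routes also give results that we do not reprove: \cite{MR} obtains the Milnor sequences themselves, and \cite{AB} needs only a form of countable choice.
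\end{remark}

Because the induction loses nothing, it also shows exactly how much repleteness is needed.

\begin{corollary}[Corollary~\ref{criterion}]
A hypercomplete $\infty$-topos is Postnikov complete if and only if $\lim_i X_i \to X_0$ is surjective for every tower of surjections whose connectivities tend to infinity.
\end{corollary}

\section{Towers of connective morphisms}

This section proves the connectivity estimate behind Theorem~\ref{main}. We index connectivity as in \cite[Def.~6.5.1.10]{HTT}. Thus the $0$-connective morphisms are the effective epimorphisms, which we call \emph{surjections}, and an $n$-connective morphism is $m$-connective for all $0 \le m \le n$. We use the following standard facts, which hold in every $\infty$-topos.

\begin{enumerate}[label=\upshape{(C\arabic*)}]
\item\label{stable} The $n$-connective morphisms are stable under composition and base change \cite[Prop.~6.5.1.16]{HTT}.
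\item\label{diag} For $n \ge 1$, a morphism $A \to B$ is $n$-connective if and only if it is surjective and its diagonal $A \to A \times_B A$ is $(n-1)$-connective \cite[Prop.~6.5.1.18]{HTT}.
\item\label{surj} A morphism $f$ is surjective if and only if $\tau_{\le 0} f$ is an epimorphism in the $1$-topos of discrete objects \cite[Prop.~7.2.1.14]{HTT}. In particular, surjectivity has its usual meaning for discrete objects, and if $g \circ f$ is surjective, then so is $g$.
\item\label{trunc} A morphism $A \to B$ with $n$-truncated target is an $n$-truncation if and only if it is $(n+1)$-connective. This is the factorization system of $(n+1)$-connective and $n$-truncated morphisms \cite[Ex.~5.2.8.16]{HTT}, applied to $A \to *$.
\end{enumerate}

\begin{notation}\label{not}
Let $\cX$ be a $1$-topos. Choose a small site $\cT$ with finite limits such that $\cX \simeq \Shv(\cT)$, and put $\cC = \Shv_\infty(\cT)^\wedge \simeq \Shv_\infty(\cX)^\wedge$. Then $\cC$ is a hypercomplete $\infty$-topos, hypersheafification $L \colon \PShv_\infty(\cT) \to \cC$ is a left exact localization, and the discrete objects of $\cC$ are the sheaves of sets \cite[\S~6.5.2]{HTT}. The inclusion $\cX \subset \cC$ preserves limits, as they are computed objectwise on both sides.
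\end{notation}

\begin{lemma}\label{cover}
Every $F \in \cC$ receives a surjection from a discrete object.
\end{lemma}

\begin{proof}
Let $P$ be the coproduct in $\PShv_\infty(\cT)$ of the representable presheaves $h_c$, indexed by the pairs $(c,s)$ with $c \in \cT$ and $s \in \pi_0(F(c))$. Then $P$ is a presheaf of sets, and representatives of the classes $s$ define a surjection of presheaves $P \to F$. Since $L$ preserves finite limits and colimits, it preserves discrete objects and surjections. So $LP \to LF \simeq F$ is as required.
\end{proof}

\begin{proposition}\label{key}
Assume that $\cX$ is replete, and let $n \ge 0$. If all transition maps of a tower $(X_i)$ in $\cC$ are $n$-connective, then so is the projection $p \colon X = \lim_i X_i \to X_0$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all towers at once.

Let $n = 0$. Using Lemma~\ref{cover}, choose recursively discrete objects $U_i$ and surjections
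\[ U_0 \longrightarrow X_0, \qquad U_{i+1} \longrightarrow U_i \times_{X_i} X_{i+1}. \]
These define a map of towers $(U_i) \to (X_i)$; no further coherence is needed, because the $\infty$-category $\NN^\op$ is freely generated by the arrows $i+1 \to i$. Each map $U_{i+1} \to U_i$ is surjective by \ref{stable}, so $\lim_i U_i \to U_0$ is surjective by repleteness. The surjection $\lim_i U_i \to U_0 \to X_0$ factors through $p$. Hence $p$ is surjective by \ref{surj}.

Let $n \ge 1$. We have just seen that $p$ is surjective, so by \ref{diag} it remains to show that its diagonal is $(n-1)$-connective. Consider the tower $Y_i = X \times_{X_i} X$. As limits commute with fiber products, the diagonals $X \to Y_i$ induce an equivalence
\[ X \simeq X \times_{\lim_i X_i} X \simeq \lim_i Y_i. \]
This identifies the diagonal of $p$ with the projection $\lim_i Y_i \to Y_0$. The usual description of a fiber product as a base change of a diagonal, applied in $\cC_{/X_i}$, gives a cartesian square
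\[ \begin{tikzcd}
X \times_{X_{i+1}} X \arrow[r] \arrow[d] & X_{i+1} \arrow[d, "\Delta"] \\
X \times_{X_i} X \arrow[r] & X_{i+1} \times_{X_i} X_{i+1}.
\end{tikzcd} \]
The map $\Delta$ is $(n-1)$-connective by \ref{diag}, and hence so is $Y_{i+1} \to Y_i$ by \ref{stable}. By the induction hypothesis for the tower $(Y_i)$, the map $\lim_i Y_i \to Y_0$ is $(n-1)$-connective.
\end{proof}

\section{Postnikov towers and their limits}

We now recall the meaning of Postnikov completeness and deduce Theorem~\ref{main}.

\subsection{Preliminaries on Postnikov towers}

Let $\cE$ be a presentable $\infty$-category.

\begin{definition}[{\cite[Def.~5.5.6.23]{HTT}, \cite[Def.~A.7.2.1]{SAG}}]
A tower $(X_n)$ in $\cE$ is a \emph{Postnikov pretower} if each $X_{n+1} \to X_n$ is an $n$-truncation. A cone $(A \to X_n)$ over a tower is a \emph{Postnikov tower} if each $A \to X_n$ is an $n$-truncation. Forgetting the vertex $A$ defines a functor from Postnikov towers to Postnikov pretowers, and $\cE$ is \emph{Postnikov complete} if this functor is an equivalence.
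\end{definition}

We use the following formal reformulation, due to Lurie.

\begin{lemma}[{\cite[Prop.~5.5.6.26]{HTT}}]\label{lurie}
The $\infty$-category $\cE$ is Postnikov complete if and only if both of the following hold:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{effective} the limit cone of every Postnikov pretower is a Postnikov tower;
\item\label{convergent} every Postnikov tower is a limit cone.
\end{enumerate}
\end{lemma}

\subsection{The theorem of Mondal--Reinecke}

\begin{proof}[Proof of Theorem~\ref{main}]
We check the conditions of Lemma~\ref{lurie} for the $\infty$-topos $\cC$ of Notation~\ref{not}.

For \ref{effective}, let $(X_i)$ be a Postnikov pretower with limit $X$, and fix $n \ge 0$. The tail $(X_i)_{i \ge n}$ also has limit $X$, and its transition maps are $(n+1)$-connective by \ref{trunc}. By Proposition~\ref{key}, the map $X \to X_n$ is $(n+1)$-connective. It is therefore an $n$-truncation, again by \ref{trunc}.

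For \ref{convergent}, let $(A \to X_n)$ be a Postnikov tower and let $u \colon A \to X = \lim_n X_n$ be the induced map. For every $n$, the map $u$ factors as
\[ A \xrightarrow{\ (\id,u)\ } A \times_{X_n} X \longrightarrow X. \]
The first arrow is a base change of the diagonal of $X \to X_n$, which is $n$-connective by the previous paragraph and \ref{diag}. The second is a base change of $A \to X_n$, which is $(n+1)$-connective by \ref{trunc}. So $u$ is $n$-connective for every $n$ by \ref{stable}. As $\cC$ is hypercomplete, $u$ is an equivalence.
\end{proof}

We close with a by-product of the argument. Call a tower \emph{increasingly connective} if, for each $m$, all but finitely many of its transition maps are $m$-connective.

\begin{corollary}\label{criterion}
A hypercomplete $\infty$-topos $\cE$ is Postnikov complete if and only if $\lim_i X_i \to X_0$ is surjective for every increasingly connective tower $(X_i)$ of surjections in $\cE$.
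\end{corollary}

\begin{proof}
Assume the condition on towers. It is the case $n = 0$ of Proposition~\ref{key} for increasingly connective towers in $\cE$. The induction step of that proposition is valid in any $\infty$-topos, and its cartesian square shows that $(Y_i)$ is increasingly connective whenever $(X_i)$ is. So the conclusion of the proposition holds for such towers and all $n$. The proof of Theorem~\ref{main} applies it only to tails of Postnikov pretowers, which are increasingly connective. That proof therefore goes through in $\cE$.

The converse is standard (\textit{cf.}~the discussion of highly connected towers in \cite[\S~5.5.6]{HTT}). Let $\cE$ be Postnikov complete and let $(X_i)$ be an increasingly connective tower of surjections. By \ref{stable} and \ref{trunc}, the functor $\tau_{\le n}$ inverts $(n+1)$-connective maps. Hence, for each $n$, the object $Z_n = \lim_i \tau_{\le n} X_i$ maps to $\tau_{\le n} X_j$ by an equivalence for all large $j$. In particular, $(Z_n)$ is a Postnikov pretower. Lemma~\ref{lurie}\ref{convergent} gives
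\[ \lim_i X_i \simeq \lim_i \lim_n \tau_{\le n} X_i \simeq \lim_n Z_n, \]
and Lemma~\ref{lurie}\ref{effective} then gives $\tau_{\le 0}(\lim_i X_i) \simeq Z_0 \simeq \tau_{\le 0} X_j$ for large $j$. For such $j$, the map $\lim_i X_i \to X_j$ is surjective by \ref{surj}, and so is its composite with $X_j \to X_0$.
\end{proof}

\end{document}
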